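# Completeness of the classification of five-point differential-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin, Yamilov and Levi found the 31 nonlinear autonomous five-point lattice equations which are linear in $u_{n\pm2}$ and admit a nine-point generalized symmetry. We remove the assumption on the order of the symmetry. A nonlinear equation of this class belongs to the same list as soon as it has one symmetry involving some $u_{n+j}$ with $|j|\ge10$, or has conservation laws of arbitrarily high order. Hence every integrable equation of the class has a nine-point symmetry, which solves a problem posed by Mikhailov, Novikov and Wang.

## 1 Introduction

In the generalized symmetry method an equation is regarded as integrable if it has symmetries of arbitrarily high order. Three-point lattice equations were classified within this approach by Yamilov, see [6]. For five-point equations only special classes have been treated. One consists of the Möbius invariant equations [4]. Another, containing the Itoh–Narita–Bogoyavlensky and discrete Sawada–Kotera equations, is

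$$\dot u_n=a\,u_{n+2}+b\,u_{n-2}+c,\qquad ab\ne0,\tag{1.1}$$

where $a,b,c$ are functions of $u_{n+1},u_n,u_{n-1}$.

Garifullin, Yamilov and Levi found 17 equations in a subclass of (1.1) called Class I [1], and 14 more in its complement [2]. Both papers require a symmetry

$$g(u_{n+N},\dots,u_{n-M}),\qquad \frac{\partial g}{\partial u_{n+N}}\,\frac{\partial g}{\partial u_{n-M}}\ne0,\tag{1.2}$$

with $N=M=4$. An integrable equation whose hierarchy skips this order would be missed. Mikhailov, Novikov and Wang [5], who classified a family of seven-point equations without fixing the order of a symmetry, pointed out this gap. They posed the problem of showing that every integrable equation (1.1) has a symmetry with $N=M=4$.

In this article we solve that problem for the whole class (1.1). We prove that a single symmetry with $\min(N,M)\ge5$, or with $\max(N,M)\ge10$, forces a nonlinear equation to be one of the 31.

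The equations themselves are those of [1, 2], and the integrability conditions we start from are due to Adler [3, 4]. Our contribution is the complete solution of these conditions in the class (1.1), together with the treatment of symmetries which are long in one direction only. We use Theorem 4 of [1] and the fact that the listed equations have nine-point symmetries. We do not use the completeness statements of [1, 2].

In Section 2 we analyse the integrability conditions and reduce $a,b$ to four types. Section 3 contains the main theorem and the list. The proof occupies Sections 4 and 5 and Appendix A. Section 6 contains concluding remarks.

## 2 Theory

We put $(s,x,y,z,w)=(u_2,u_1,u_0,u_{-1},u_{-2})$ and write (1.1) as

$$\dot u_0=f=as+bw+c,\qquad F=f_x.\tag{2.1}$$

All functions are complex, locally analytic and autonomous, and depend on finitely many $u_j$. The shift operator is $T$, $\partial_j=\partial/\partial u_j$, and $D_t=\sum f_j\partial_j$. An integer subscript denotes a shift, $\phi_j=T^j\phi$. The subscripts $s,x,y,z,w$ denote derivatives, and $T(\phi)_x$ means $T(\phi_x)$. A function of two variables written without arguments is taken at $(x,y)$. The *reflection* $u_j\to u_{-j}$ preserves the class (2.1). Letters for auxiliary constants and functions are local to each subsection.

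### 2.1 Integrability conditions

**Theorem 1** (Adler [3, Sections 3, 4], see also [4, (7)–(9)]). *If (2.1) has a symmetry with $N\ge5$, then there are functions $\sigma,\tau,\upsilon$ such that*

$$D_t\log a=(T^2-1)\sigma,\tag{C1}$$
$$D_tF-F\,(T-1)\sigma=a\tau_2-a_{-1}\tau,\tag{C2}$$
$$D_t(f_y+\sigma)-(T-1)(F_{-1}\tau)=(T^2-1)\upsilon.\tag{C3}$$

*If $N=4$, then (C1) and (C2) hold. Conservation laws of arbitrarily high order imply (C1)–(C3) both for the equation and for its reflection.*

Until Appendix A we assume (C1)–(C3) and their reflections.

### 2.2 Criteria for checking the integrability conditions

For $\epsilon=\pm1$ write $\phi\sim\psi$, or $\phi\sim_\epsilon\psi$, if $\phi-\psi\in\operatorname{Im}(T-\epsilon)$. This image is annihilated by the operators $\Delta_j=\sum_i\epsilon^iT^{-i}\partial_i\partial_{i+j}$. A function of one variable lies in it only if it is constant, and for $\epsilon=1$ only if it is zero.

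We call $h$ an *$\epsilon$-density* if $D_th\sim0$. Equivalently $rf\sim0$, where $r=\sum_i\epsilon^iT^{-i}\partial_ih$ is the *gradient* of $h$. By (C1), $\log a$ is a density for both signs. By (C3), $\rho=f_y+\sigma$ is a $(+)$-density.

**Lemma 1.** *Let $h(u_j,\dots,u_0)$ be an $\epsilon$-density. If $j\le1$, then*

$$\epsilon(ra)_z+T(rb)_x=0,\tag{2.2}$$
$$\epsilon(rf)_{xz}+T^{-1}(ra)_y+T(rb)_y=0,\tag{2.3}$$

*and hence $(ra)_{zz}=(rb)_{xx}=(rc)_{xxzz}=0$. If $j\ge2$, then $\omega=\Delta_jh$ satisfies*

$$\omega a_j+\omega_2b_2=0.\tag{2.4}$$

**Proof.** These are the equations $\Delta_3(rf)=0$, $\Delta_2(rf)=0$ and $\Delta_{j+2}(rf)=0$. ∎

**Lemma 2.** (i) *If $a=\phi_0\phi_{-1}$, then $F/\phi_{-1}$ is a density for both signs.*

(ii) *The function $I=a_1F+a_2F_1+aF_2$ is a first integral of the reduction $u_{j+3}=u_j$.*

**Proof.** (i) Here $(T-1)\sigma=D_t\log\phi_{-1}$, so (C2) reads $D_t(F/\phi_{-1})=(T^2-1)(\phi_{-2}\tau)$.

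(ii) Iterating (C1) and (C2) expresses $\sigma,\tau$ through shifts of $1/a$, of $f$ and its derivatives, and through remote shifts of $\sigma,\tau$, whose arguments can be frozen. So $\sigma,\tau$ are regular at generic 3-periodic points. There $D_ta_1=-a_1(T-1)\sigma$, and (C2) becomes $D_t(a_1F)=(T^2-1)(a_1a_2\tau)$. Now sum over a period. ∎

### 2.3 General case

By [1, Theorem 4], condition (C1) and its reflection imply $a=p_0q_{-1}$ and $b=\bar q_0\bar p_{-1}$, with functions $p,q,\bar p,\bar q$ of two variables. So $\log p+\epsilon\log q$ is an $\epsilon$-density with gradient $P+\epsilon Q$, where

$$P=\partial_y\log(p_0q_{-1}),\qquad Q=\partial_y\log(q_0p_{-1}).\tag{2.5}$$

Likewise $\log\bar p+\epsilon\log\bar q$ is an $\epsilon$-density.

Put $m=p/q$, $\Phi=F/q_{-1}$ and $r=P-Q$. Then $rf=\zeta_1+\zeta$, where $\zeta=\zeta(x,y,z,w)$ and $\zeta_w=rb$. Applying the injective operator $T+1$, one checks that

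$$(T-1)\sigma-D_t\log q_{-1}=\zeta+f\,\partial_y\log m_{-1}.$$

So (C2) says that $D_t\Phi-\Phi(\zeta+f\partial_y\log m_{-1})$ has the form $m\theta_2-m_{-1}\theta$. Modulo such expressions, any $\phi$ may be replaced by $m_{-1}T^{-2}(\phi/m)$ or by $mT^2(\phi/m_{-1})$. Doing this for the terms of $D_t\Phi$ containing $f_2,f_{-1},f_{-2}$, we get

$$Y:=Af+Bf_1-\Phi\zeta=m\theta_2-m_{-1}\theta,\tag{2.6}$$
$$A=m_{-1}\Big[T^{-2}\frac{p_x}{m}+\partial_y\frac{\Phi}{m_{-1}}\Big]+mT^2\frac{b_x}{p_{-1}},\qquad B=\Phi_x+mT^2\frac{\Phi_z}{m_{-1}}.$$

Since $Y$ depends only on $u_3,\dots,u_{-2}$, we have $\theta=\theta(x,y,z,w)$. Therefore $Y_w$ and $Y_z$ are independent of $s$ and $u_3$.

**Theorem 2.** *One can take $q=\bar q=k$, where $k(x,y)$ is affine in each argument, so that*

$$a=p_0k_{-1},\qquad b=k_0\bar p_{-1},\qquad k^2(\log p)_{xy}=\mathrm{const}.\tag{2.7}$$

*With this choice put $\Lambda=\bar p/p$. Then*

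$$\Omega:=\partial_y\frac{p_x}{m}+T^2\partial_y\frac{b_x}{p_{-1}}=\mathrm{const},\qquad\Omega(\Lambda+1)=0.\tag{2.8}$$

*The function $\kappa=\Phi_{xz}$ depends on $y$ only, and*

$$\kappa(y)m_1^2+\kappa(s)\Lambda m^2=0,\tag{2.9}$$
$$R:=\partial_z(m\Omega f+Aa)+p_x(rb)_1+\kappa F_1+\partial_s(Bb_1)=0.\tag{2.10}$$

**Proof.** For any factorization, the function $\Omega$ satisfies $A_s-rp_x=m\Omega$ and $A_w=m_{-1}\Omega_{-2}$. So $\partial_3Y_w=\partial_sY_w=0$ become

$$b\,\partial_3A+a_1B_w=0,\qquad m\Omega b+m_{-1}\Omega_{-2}a+B_wF_1=0,$$

where $B_w=b_{xx}/q_{-1}$. Suppose $b_{xx}\ne0$. By the first equation, $b/B_w$ is independent of $z$. Dividing the second by $B_w$ and applying $\partial_s\partial_z$ gives $Tb_{xx}=0$, a contradiction. Hence $b_{xx}=0$, and by reflection $a_{zz}=0$.

By Lemma 1, each $h\in\{\log p,\log q,\log\bar p,\log\bar q\}$ now satisfies $(qh_x)_{yy}=(\bar qh_y)_{xx}=0$, that is,

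$$(q^2h_{xy})_y=(\bar q^2h_{xy})_x=0.$$

We are free to multiply $q$ by a function of $x$ and $\bar q$ by a function of $y$. If some $h_{xy}\ne0$, this allows us to make $q=\bar q$. Otherwise we may first take $q=q(y)$, $\bar q=\bar q(x)$, and then replace both by $\bar q(x)q(y)$. This proves (2.7).

Now $\Omega=\Omega(s,x)$, and the second equation above reads $\Lambda(y,z)\Omega(s,x)+\Omega(y,z)=0$. This gives (2.8). The equation $\partial_3Y_z=0$ is $\kappa m_1^2+\kappa_2\Lambda m^2=0$, which forces $\kappa=\kappa(y)$. Finally, $\partial_sY_z=0$ is (2.10). ∎

### 2.4 The beginning of classification

We work up to the point transformations

$$\hat u=C u+C',\qquad\hat t=C''t,\qquad CC''\ne0.\tag{2.11}$$

**Theorem 3.** *The equation is of one of the following types, where $\gamma\ne0$:*

1. *$k=1$, and $a,b$ are products of functions of one variable;*
2. *$k=x+\gamma y+\delta$, $p=k^ne^{\eta k}$, $\bar p=-\gamma^2p$;*
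3. *$k=x+\gamma y$, $p=k/x$, $\bar p=\gamma k/y$;*
4. *$k=xy+\delta$, $p=p(xy)$, $\bar p=-p$.*

**Proof.** Equation (2.2) for the two gradients $P\pm Q$ gives

$$(Pa)_z+T(Qb)_x=0,\qquad(Qa)_z+T(Pb)_x=0.\tag{2.12}$$

*Let $k=1$*, so that $\Omega=(\log a)_{xy}$. Suppose $\Omega\ne0$. Then $b=-a_{-1}$ and $P_x=Q_z=\Omega$. Separating the signs in (2.3) and differentiating, we get

$$(P\partial_x+2\Omega)c_{xz}=a_{xxx},\qquad(Q\partial_z+2\Omega)c_{xz}=-\partial_z^3a_{-1}.$$

The two operators commute, so $a_{xxx}=-\partial_z^3a_{-1}$. Thus $a$ is polynomial in $x$, which contradicts $(\log a)_{xy}=\Omega\ne0$. So $\Omega=0$, and with the reflected statement this gives type 1.

*Let $k$ depend on exactly one argument*, say $k=y$. Then (2.12) gives $P=0$ and then $Q=0$, so $p=C/x$. But now $\Omega=-1/x$ is not constant.

*Let $k$ depend on both arguments.* Put $k_x=\alpha(y)$, $k_y=\bar\alpha(x)$, $k_{xy}=\chi\in\{0,1\}$ and

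$$\xi=\Lambda\alpha(x)\partial_x+\bar\alpha(y)\partial_y,\qquad\lambda(x)=\partial_y(kp_x/p),\qquad\bar\lambda(y)=\partial_x(kp_y/p).$$

Equations (2.12) and the reflection of the first of them give

$$\xi\log p=-\chi(1+\Lambda),\qquad\xi\log k=-\lambda(y)-\Lambda\bar\lambda(x),\qquad\xi\Lambda=0.\tag{2.13}$$

Moreover $\Omega=\lambda(x)+\partial_s(\alpha(s)\Lambda(s,x))$, so $\alpha(x)\Lambda$ is affine in $x$. If $\Lambda$ is constant, then $\Omega=\lambda+\chi\Lambda$, its reflection is $\bar\lambda+\chi/\Lambda$, and so $\lambda,\bar\lambda$ are constant.

Suppose $\chi=0$. Then $k=x+\gamma y+\delta$, and $p/k^n$ is a product of functions of one variable for some $n$. From $\xi\Lambda=0$, either $\Lambda$ is constant or, after a translation, $\Lambda=\gamma(x-C)/y$.

- In the first case (2.13) gives $\Lambda=-\gamma^2$ and $p=p(k)$. This is type 2, with $\Omega=\gamma\eta$.
- In the second case $\Omega=0$, so $\lambda=-\gamma/x$. The second equation (2.13) gives $\delta=-C$ and $\bar\lambda=0$, so $p=k^n/x$. The first gives $C=0$, $n=1$. This is type 3.

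Suppose $\chi=1$, and translate so that $k=xy+\gamma y+\delta$. Since $x\Lambda$ is affine in $x$, the equation $\xi\Lambda=0$ makes $\Lambda$ constant. Then $\xi k=\Lambda xy+(x+\gamma)(y+\gamma)$ is a multiple of $k$, so $\gamma=(1+\Lambda)\delta=0$. For $\Lambda=-1$ we obtain type 4.

Otherwise $k=xy$, and (2.8) with its reflection gives $p=e^{C/k}x^{-\Lambda}y^{-1/\Lambda}$. The first equation (2.13) gives $C=0$ and $\Lambda=1$, so $a=z/x$, $b=x/z$. Then $\sigma=-f_{-1}/z+\mathrm{const}$ and $\Delta_3\rho=-2/(u_1u_2)$. The left side of (2.4) equals $-4/(u_1u_4)$, so this case is impossible. ∎

## 3 Complete list of integrable equations

**Theorem 4.** *Let a nonlinear equation (2.1) have one of the following properties:*

(a) *it satisfies (C1)–(C3) and their reflections;*

(b) *it has a symmetry (1.2) with $\min(N,M)\ge5$ or $\max(N,M)\ge10$;*

(c) *it has conservation laws of arbitrarily high order.*

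*Then, up to (2.11), it belongs to Lists 1–4 below.*

Every listed equation has a symmetry with $N=M=4$ [1, 2]. Hence we obtain:

**Corollary.** *A nonlinear equation (1.1) with symmetries of arbitrarily high total order $N+M$ has a symmetry with $N=M=4$.*

The lists give $f$ and are numbered by the types of Theorem 3. The labels I.$j$ and II.$j$ refer to equation (E$j$) of [1] and of [2].

**List 1.** Equations with $k=1$

| Label | $f$ |
|---|---|
| I.1–I.3 | $q(y)(s-w)$, where $q=y,\ y^2,\ y^2+y$ |
| I.8 | $sy/x+x+\mu(z+yw/z)+Cy$, $\ \mu\ne0$ |
| I.9 | $(y-1)[sy(x-1)/x-wy(z-1)/z-x+z]$ |
| I.11 | $y(s+x-z-w)$ |
| I.13 | $(y^2+Cy)(sx-zw)$ |
| I.15 | $y^2(sx-zw)-y(x-z)$ |
| I.16 | $(y+1)[sy(x+1)^2/x-wy(z+1)^2/z+(1+2y)(x-z)]$ |
| I.17 | $(y^2+1)(s\sqrt{x^2+1}-w\sqrt{z^2+1})$ |
| II.1 | $y[x(s-y)+z(y-w)]$ |
| II.3 | $y[x(s+x+y)-z(y+z+w)+C(x-z)]$ |
| II.4 | $q(y)[q(x)(s+y)-q(z)(y+w)+C(x-z)]$, $\ q(y)=y^2+\delta$ |
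| II.6 | $y[x(s-x+y)-z(y-z+w)]$ |
| II.7 | $q(y)[q(x)(s-y)+q(z)(y-w)]$, $\ q(y)=y^2+\delta$ |
| II.9 | $y(sx-zw)$ |

**List 2.** Equations with $k=x+\gamma y+\delta$

| Label | $f$ | Parameters |
|---|---|---|
| I.4 | $k_1k_{-1}-k_0k_{-2}$ | $\gamma=1,\ \delta=0$ |
| I.5 | $k_1k_{-1}+k_0k_{-2}+C$ | $\gamma=-1$ |
| I.12 | $k_1k_{-1}+k_0k_{-2}+k_0k_{-1}+C$ | $\gamma=-1$ |
| I.7 | $(T-\gamma)(k_0k_{-2}/k_{-1}+k_{-1})+Cy+C'$ | $\gamma\ne0,\ (1+\gamma)C'=\delta C$ |
| II.5 | $k_0k_{-1}(s-w+C)+C'$ | $\gamma=-1$ |
| II.8 | $k_0k_{-1}(s-w)$ | $\gamma=1,\ \delta=0$ |
| II.10 | $k_0k_{-1}(k_1+k_{-2})+C$ | $\gamma=-1$ |
| II.12 | $k_0k_{-1}(k_1-k_{-2})$ | $\gamma=1,\ \delta=0$ |

**List 3.** The equation I.14: $\ f=(x-y)(y-z)(s/x-w/z)$.

**List 4.** Equations with $k=xy+\delta$

| Label | $f$ | Parameters |
|---|---|---|
| I.6 | $y(k_1k_{-1}-k_0k_{-2})$ | $\delta=1$ |
| I.10 | $y[xy\,k_1k_{-1}/k_0-yz\,k_0k_{-2}/k_{-1}-k_0+k_{-1}]$ | $\delta=1$ |
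| II.2, II.13 | $k_0k_{-1}(s-w)$ | $\delta=0,\ -1$ |
| II.11 | $yk_0k_{-1}(sx-zw)$ | any $\delta$ |
| II.14 | $yk_0k_{-1}(sx-zw)-y^2(x-z)$ | $\delta=0$ |

By Theorem 1, property (a) follows from (c), and also from (b) when $\min(N,M)\ge5$. Sections 4 and 5 treat (a), and Appendix A treats the rest of (b). Theorem 1 also shows that every listed equation satisfies (C1), (C2) and their reflections.

## 4 Equations of types 2, 3 and 4

### 4.1 The form of $c$

**Lemma 3.** *For these types*

$$c=k_{-1}U(x,y)+k_0V(y,z)+d(y).\tag{4.1}$$

*Moreover $\eta=0$ for type 2, and $\Omega\in\{0,1\}$ for type 4.*

**Proof.** For type 3, equation (2.9) has only the solution $\kappa=0$. For types 2 and 4 it shows that $\kappa\ne0$ is possible only if $\Lambda=-1$ and $m^2\propto\kappa(x)\kappa(y)$.

For these two types, $\xi m=0$ and $\partial_y(km_x/m)=\partial_x(km_y/m)=\Omega$. By (2.2),

$$R_s=2m\Omega a_z+2p_x(ra)_z+\kappa\,\partial_sF_1+\partial_s^2(Bb_1).$$

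Here $(ra)_z=p(\bar\alpha(y)m_y/m-\Omega)$. Also $\partial_s^2(Bb_1)=2p(\Lambda\alpha(x)p_{xx}+\chi\Omega my)$, up to $pm$ times a function independent of $y$. Dividing $R_s=0$ by $pm$ and applying $\partial_y$, we obtain

$$\kappa(x)\kappa(y)/m^2=2\Omega(\Omega-\chi).\tag{4.2}$$

Suppose $\kappa\ne0$. Then either $m=e^{\eta k}$ with $\gamma=1$, $\eta\ne0$, or $m=(xy)^\Omega$. Since $\partial_z(c_{xx}/k_{-1})=\kappa(y)$, and similarly after reflection, $c$ is (4.1) plus a nonzero term $G(y)k_0^2k_{-1}^2$. In the two cases the $(+)$-density $\log pk$ has gradient

$$2(\eta+1/k_0+1/k_{-1})\qquad\text{or}\qquad2(\Omega+2-\delta/k_0-\delta/k_{-1})/y.$$

By Lemma 1, $\partial_x^2\partial_z^2$ annihilates its product with $c$. This leaves only type 4 with $\Omega=-2$.

For type 4, however, $\kappa\propto y^{2\Omega}$ and $R_z/p=\partial_z^2(\Omega f/k_0+Ak_{-1})-2x\kappa$. Applying $\partial_x$ gives $\Omega\kappa+2\Omega\kappa-2\kappa=0$, so $\Omega=2/3$, a contradiction.

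Hence $\kappa=0$. This and its reflection give (4.1), and (4.2) gives the other assertions. ∎

The function $R$ is now affine in $c$. An increment of the form (4.1) changes $R/p$, for types 2 and 4, by

$$\partial_z\Big[\Omega V+p_{-1}\partial_y\frac{\alpha(y)V}{p_{-1}}\Big]+\Lambda m\,T^2\partial_y\Big[\frac{\alpha(y)k_{-1}}{m_{-1}}\,\partial_z\frac V{k_{-1}}\Big]+(\xi-\Omega)U_x+\frac{\Omega\bar\alpha(y)U}{k}.\tag{4.3}$$

### 4.2 Type 2

Here $p=k^n$. If $n+\epsilon\ne0$, then $\log k$ is an $\epsilon$-density, with gradient $r=\gamma/k_0+\epsilon/k_{-1}$. Write

$$f=k_0k_{-1}\big(m_0k_1-\gamma m_{-1}k_{-2}+S\big)+d(y),$$

where $S$ is a function of $(x,y)$ plus a function of $(y,z)$. Then

$$rf\sim k_0p_{-1}-\epsilon\gamma^2p_0k_{-1}+(\gamma k_{-1}+\epsilon k_0)S+rd.\tag{4.4}$$

The right side must be annihilated by $\partial_x\partial_z$, so

$$S=\epsilon(\gamma p_0-p_{-1})+e(y)(k_0-\epsilon\gamma k_{-1})+g(y).\tag{4.5}$$

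If this holds for both signs, $p$ is affine. Hence $n\in\{0,\pm1\}$, and $e=0$ when $n=0$. In all three cases we may write (4.5) with $\epsilon$ replaced by $n$.

For $S=0$, substitution gives $R/p=n\gamma p'(k_{-1})-n\gamma^3p'(k_0)$. By (4.3), the first term of (4.5) cancels this. So (2.10) becomes

$$-n\gamma^2\big[2e'(y)k_{-1}+(2-n)e(y)\big]+n\gamma^4m\,\partial_s\big[e(s)k_1^{2-n}\big]+\gamma\big[2e'(y)k_0+g'(y)\big]=0.$$

Thus $e$ is constant, $e=0$ unless $n=1$, and $g'=\gamma(1-\gamma^2)e$. For $\epsilon\ne-n$, (4.4) now reduces to

$$(1-\gamma^2)(ek+1-n^2)k^2+\epsilon(\gamma g(x)+g(y))k^2+d(x)+\gamma d(y)=k(\theta(x)-\epsilon\theta(y))\tag{4.6}$$

with some function $\theta$. Applying $\partial_x\partial_y$ shows that $\theta$ and $d$ are polynomials of degrees at most 2 and 3.

Suppose $g'\ne0$. Then $\epsilon=1$ and $\gamma^2\ne1$, so $x+\gamma y$ divides none of $x^3+\gamma y^3$, $x^2-y^2$, $\gamma x+y$. The cubic part of (4.6) gives successively $d'''=0$, $\theta''=0$ and $g'=0$.

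So $g$ is constant, $(1-\gamma^2)e=0$, and $\theta$ is affine. The coefficient of $k^2$ in (4.6) is $K=(1+\gamma)[(1-n^2)(1-\gamma)+\epsilon g]$. The quadratic terms give

$$2\gamma K=(\gamma-\epsilon)\theta',\qquad K+d''/2=\theta',\qquad\gamma K+d''/2=-\epsilon\theta'.$$

For $\epsilon=1$ these imply $(1+\gamma)^2K=0$. Hence $K=0$, and $d$ is a constant with $(1+\gamma)d=0$. For $\epsilon=-1$ they imply $(1-\gamma)K=0$, and $d''=0$ unless $\gamma=-1$.

**Case $n=0$.** If $\gamma\ne-1$, the two signs give $g=\gamma-1$ and $\gamma=1$, which is I.4. If $\gamma=-1$, the 3-periodic reduction is $\dot k_0=(g-1)k_0(k_1-k_2)$, and $I=g(k_0k_1+k_1k_2+k_2k_0)$. Lemma 2(ii) gives $g(g-1)=0$, that is, I.5 and I.12.

**Case $n=1$.** By Lemma 2(i), for both signs we have the density

$$F/k_{-1}\sim(\epsilon+\gamma)(2\gamma+2e-\epsilon\gamma e)\,y+\mathrm{const}.$$

Applying $\Delta_3$ and $\Delta_2$ shows that $f\sim0$ is possible only if $\gamma=\epsilon$, $e=-\gamma$ and $g=0$. This excludes $\gamma^2\ne1$, where $e=0$. For $\gamma=\pm1$ it leaves $e=-2\gamma$, or $e=-\gamma$ with $g=0$. These are II.5, II.8, II.10 and II.12.

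**Case $n=-1$.** Here $(1-\gamma^2)g=0$ and

$$f=(T-\gamma)(k_0k_{-2}/k_{-1}+k_{-1})+gk_0k_{-1}+d(y).$$

If $\gamma=-1$, then $\rho\sim f_y-\frac12D_t\log k\sim\frac12d''y$ up to constants. Since $\Delta_3f\ne0$ for $\epsilon=1$, we get $d''=0$ in this case too.

In the 3-periodic reduction, $I=g\sum k_0k_2/k_1$, the sum being cyclic. The part of $D_tI$ of highest degree is

$$g^2\sum\frac{k_0k_2}{k_1}\big[(1+\gamma)k_1+(1-\gamma)(k_0-k_2)\big].$$

For $\gamma=\pm1$ the sum is not identically zero. (For $\gamma=-1$, where $\sum k_j$ is fixed, take $(k_0,k_1,k_2)$ to infinity in the direction $(1,2,-3)$.) So $g=0$, and (4.6) gives I.7.

### 4.3 Type 3

Here $1/y$ is the gradient of a $(-)$-density, and $2\gamma/k_0+2/k_{-1}-1/y$ is that of a $(+)$-density. Equation (2.3) for the first gives $c_{xz}=\gamma(1+\gamma)$. By (4.1),

$$c=(1+\gamma)k_0k_{-1}+g(y)k_0+\bar g(y)k_{-1}+d(y).$$

Equation (2.3) for the second reads $(1+\gamma)/y=g/k_{-1}^2+\gamma\bar g/k_0^2$. So $g=\bar g=0$, $\gamma=-1$, and $f$ is I.14 plus $d(y)$. The first density requires $d=Cy$. This term adds the constant $C$ to $D_t\log pk$, so $C=0$.

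### 4.4 Type 4

Put $v=xy$ and $\pi=p/v$. By (2.8), $vp'/p=((\Omega+1)v+n)/k$ with a constant $n$. Condition (C1) gives

$$(H_0+\epsilon H_{-1})f/y\sim0,\qquad H=\big((\Omega+1+\epsilon)v+n\big)/k.\tag{4.7}$$

For $\epsilon=1$ write $H=\mu+\nu/k$, where $\mu=\Omega+2\ne0$.

If two solutions $f$ of (4.7) differ by $d(y)$, then $H\cdot(d(x)/x+d(y)/y)=\theta(x)-\theta(y)$. The left side is symmetric and the right side antisymmetric, so $d=0$. It therefore suffices to find $f$ up to a function of $y$.

**Case $n\ne\Omega\delta$.** For $\epsilon=-1$ the factor in (4.7) is a nonzero multiple of $1/k_0-1/k_{-1}$. The calculation (4.4), (4.5), with $\gamma=1$ and $\pi$ in place of $p$, gives

$$f/y=\pi_0k_1k_{-1}-\pi_{-1}k_0k_{-2}+k_0k_{-1}\big[\pi_{-1}-\pi_0+e(y)(k_0+k_{-1})+g(y)\big]+d(y)/y.$$

For $\epsilon=1$ put $\Pi(k)=(\mu v+n)\pi$. Applying $\Delta_2$ to (4.7) gives

$$\Pi'(k_{-1})-\Pi'(k_0)+e\,(2\mu(k_0+k_{-1})+\nu)+\mu g=0.$$

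Hence $e=g=0$ and $\Pi$ is affine. So $\pi$ is rational and bounded at infinity. Since $v\pi'/\pi=(\Omega v+n-\delta)/k$, we get $\Omega=0$, $\delta\ne0$ and $\pi=(v/k)^{n/\delta-1}$ with $n\ne0$. Only $\pi=1$ and $\pi=v/k$ make $\Pi$ affine. These give I.6 and I.10.

**Case $n=\Omega\delta$.** Now $p=kv^\Omega$, and $c=0$ gives II.2, II.13 or II.11. So $c$ satisfies homogeneous conditions: (4.3) vanishes, and

$$(\mu-\delta/k_0-\delta/k_{-1})\,c/y\sim_+0.$$

It follows that $(\mu-\delta/k_0)U$ and $(\mu-\delta/k_{-1})V$ are affine in $k_0$ and $k_{-1}$ respectively, with opposite slopes.

Let $\delta\ne0$. A pole of $V$ at $k_{-1}=\delta/\mu$ would produce a triple pole in the first term of (4.3), the only term depending on $z$. So $V=g(y)k_{-1}$. By reflection $U$ has no pole either, so $U=-g(y)k_0$. Thus $c=d(y)$, and $d=0$.

Let $\delta=0$. Then $c/y\sim_+0$ allows us to take $U=E-Cy$, $V=\bar E+Cy$ and $d=-(E+\bar E)y^2$. Equation (4.3) becomes

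$$y^\Omega\partial_s\big(s^{1-\Omega}V(s)\big)+\Omega U(y)=0.$$

With its reflection, this gives $c=0$ for $\Omega=0$, and $c=Cy^2(x-z)$ for $\Omega=1$. The latter is II.14 when $C\ne0$.

## 5 Equations of type 1

### 5.1 Reduction to functions of one variable

From now on $a=p(x)q(y)$ and $b=\bar q(y)\bar p(z)$, with functions of one variable $u$. We have $P=q'/q$ and $Q=p'/p$, and we define $\bar P,\bar Q$ similarly. In Section 2.3 we have $m=a$, $\Phi=F$, $\Omega=0$. Call the equation *symmetric* if $b=-q(y)p(z)$.

**Lemma 4.** *We have $c_{xz}=\gamma(y)$. Unless $a$ and $b$ are both constant, $\gamma=0$ and one can take $\bar q=q$. In that case $q$ is a polynomial, and $\ell=qQ$, $\bar\ell=q\bar Q$ satisfy one of the following:*

- *$\bar p=-p$, $\deg q\le2$, and $\ell=Wu+n$;*
- *$\deg q\le1$, and $\ell=n$, $\bar\ell=\bar n$ are constants (we then put $W=0$).*

**Proof.** With $W=(qQ)'(z)+\partial_y(c_{xz}/p(y))$, equation (2.10) reads

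$$a\,p(y)W+ab_1W_2/q(x)+\kappa F_1=0.$$

If $\kappa\ne0$, then $ab_1/\kappa$ is independent of $y$ by (2.9). Dividing by $\kappa$ and applying $\partial_s\partial_y$ then gives $\kappa=0$. So $c_{xxz}=0$, and by reflection $c_{xz}=\gamma(y)$. The same equation now shows that $W$ is constant, and that $W=0$ unless the equation is symmetric.

For a density with gradient $r(y)$, equation (2.3) is

$$\epsilon r(y)\gamma(y)+p(y)(rq)'(z)+\bar p(y)(r\bar q)'(x)=0.\tag{5.1}$$

So $rq$ and $r\bar q$ are affine. In particular this holds for $r=P,Q,\bar P,\bar Q$, and

$$P\gamma+p(Qq)'+\bar p(Q\bar q)'=0,\qquad Q\gamma+p(Pq)'+\bar p(P\bar q)'=0.\tag{5.2}$$

The same relations hold for $\bar P,\bar Q$. In the symmetric case they give $P\gamma=Q\gamma=0$, as required.

Let the equation be non-symmetric. From (C1), $\sigma_x=Q(z)a_{-1}$ and $\sigma_w=-Pb$. Using (5.2) we find $\Delta_2\rho=\omega(x)$, where $\omega=\bar p\,(\bar q''-2(P\bar q)')$. By (2.4), $\omega(z)a+\omega(x)b=0$, so $\omega=0$. Hence $\bar q''=2(P\bar q)'$, and by reflection $q''=2(\bar Pq)'$.

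Suppose $\deg\bar q=2$. Then $\deg q=1$. As $\bar Pq$, $\bar Qq$ and $\bar Q\bar q$ are affine, we may take $q=u$, $\bar q=u^2$, $\bar Q=\bar n/u$. Relations (5.2) for $\bar P,\bar Q$ give $\gamma/\bar p=-\bar nu/2$ and $\bar n^2=4$. But the reflection of $W=0$ reads $\bar n/2=0$, a contradiction.

So $\bar q$, and likewise $q$, has degree at most 1. Then (5.2) gives $Q\gamma=\bar Q\gamma=0$. If $\gamma\ne0$, it follows that $P,Q,\bar P,\bar Q$ all vanish. If $\gamma=0$, then $W=0$, (5.2) and their reflections show that the products of these four functions with $q$ and with $\bar q$ are constant. ∎

Let $\gamma=0$, $\bar q=q$ with $q$ monic, and put $f=q(y)\hat f$. Equation (2.6) becomes

$$Y=\big(p(y)\ell(z)+q(y)\hat f_{xy}\big)f+F_xf_1+F\zeta_1=a\theta_2-a_{-1}\theta.$$

Equality of the mixed derivatives of $\theta$ gives

$$\partial_y\frac{\partial_3Y}a=-T^2\partial_x\frac{Y_w}{a_{-1}},\qquad Y_{xz}=-\partial_z\Big(a_{-1}T^{-2}\frac{\partial_3Y}a\Big),\qquad\partial_y\frac{Y_s}a=-T^2\partial_y\frac{Y_w}{a_{-1}}.\tag{5.3}$$

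These involve $\zeta$ only through $\partial_s\zeta_1=ra$, $\partial_z\zeta_1=(rb)_1$ and $\partial_y\zeta_1=r_1\partial_yf_1-(rb)_2$, where $r=P-Q$.

With $\nu=\hat f_{xxy}$, the first relation is $\nu\,p(s)^2q(x)^2=-\nu_2\,q(s)^2p(x)\bar p(x)$. So $\nu$ is constant, and $\nu\ne0$ requires $p\propto q$, $\bar p=-p$. Using reflection, we obtain

$$\hat f=p(x)s+\bar p(z)w+\tfrac12y(\nu x^2+\bar\nu z^2)+\beta(x)+\bar\beta(z)+xd(y)+z\bar d(y)+e(y).\tag{5.4}$$

Constant terms of $d,\bar d$ can be moved into $\beta,\bar\beta$, and constant terms of $\beta,\bar\beta$ into $e$.

For a density with gradient $r(y)$, equation (5.1) gives $\varrho:=rq=\lambda u+\lambda^*$ and $\lambda(p+\bar p)=0$. Condition (C1) and its reflection provide $\varrho=q'+\epsilon\ell$ and $\varrho=q'+\epsilon\bar\ell$.

If $\nu=\bar\nu=0$, then $\Delta_1(\varrho\hat f)=0$ and the last two relations (5.3) become

$$[\varrho d+\epsilon\lambda\bar\beta+\epsilon\lambda^*p]'(y)+[\epsilon\varrho\bar d+\lambda\beta+\lambda^*\bar p]'(x)=0,\tag{5.5}$$

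$$p(y)^2\Big[y\Big(\frac{q^2p''}p\Big)'(z)+\Big(\frac{q^2\beta''}p\Big)'(z)\Big]+\bar p(y)q(y)\big[(q\beta'-\ell\beta)''(x)+(q''-2W)d(y)\big]=0,\tag{5.6}$$

$$\begin{aligned}&[np+qd'+(q'-\ell)d+W\bar\beta]'(y)+W\bar d(x)+(q''-W)(p'(x)s+\beta'(x))\\&\qquad+\frac{\bar p(x)}{q(x)}\Big[\ell(x)\ell(s)+\Big(\frac{q^2d'}p\Big)'(s)\Big]=0.\end{aligned}\tag{5.7}$$

By (5.6), the function $q^2p''/p=Wq+\ell^2-\ell q'$ is affine. So $W=0$, or else $W=1$ and $\deg q=2$.

Below, $\equiv$ means equality modulo affine functions.

### 5.2 The case $(\nu,\bar\nu)\ne(0,0)$

Here $p=q=-\bar p$. Constant $q$ is covered by Section 5.5. By Lemma 2(i), $\hat f_x$ is a density for both signs. Its gradient is $\omega(x+\epsilon z)+\psi(y)$, where $\omega=\nu+\epsilon q''$ and $\psi=q'(0)+d'+\epsilon\beta''$. Equation (2.3) at $s=w=0$ is

$$\omega\big[\hat f_x+\epsilon\hat f_z+y(q'(z)-\epsilon q'(x))\big]+(q\psi)'(z)-(q\psi)'(x)=0.\tag{5.8}$$

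Applying $\partial_x\partial_y$ gives $\nu^2=(q'')^2$, and by reflection $\bar\nu^2=(q'')^2$. So we may take $q=u^2+\delta$ and fix $\epsilon$ by $\nu=2\epsilon$. Then (5.8) shows that $\bar\nu=-\nu$, that $d+\epsilon\bar d$ is constant, and that $q\psi\equiv4\epsilon\beta\equiv-4\bar\beta$.

By (C1), $y\hat f\sim_+0$. The quartic terms cancel in this relation, so (5.5) applies and gives $\bar\beta\equiv-ud$. For the sign $-\epsilon$, the gradient of $\hat f_x$ is $d'-(ud)''$, so its product with $q$ is affine. Together these facts give

$$qd'\equiv2ud,\qquad q\,(ud)''\equiv2ud.$$

The first relation implies $q(ud)''\equiv6ud$. Hence $d=C/u+\mathrm{const}$ with $C\delta=0$.

If $C\ne0$, the last gradient is $-C/q$, so $\hat f\sim_{-\epsilon}0$. This is impossible, because the term $-C/y^2$ in $\Delta_1\hat f$ cannot cancel. So $d,\bar d$ are constant and $\beta,\bar\beta$ are affine. Now $y\hat f\sim_+0$ gives

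$$\hat f=q(x)s-q(z)w+\epsilon y(x^2-z^2)+E(x-z),$$

and (5.8) gives $E(1-\epsilon)=0$. These are II.4 and II.7.

### 5.3 The case $\nu=\bar\nu=0$, $\deg q=2$

**Let $W=1$.** Translate so that $\ell=u$, and write $q=u^2+\alpha u+\delta$. Then $p''=\delta p/q^2$. Equation (5.5) for $\varrho=q'\pm u$ gives

$$\bar\beta\equiv-q'd,\qquad(3u+2\alpha)d\equiv\alpha p.\tag{5.9}$$

The dependence of (5.7) on $y$ then gives $qd'\equiv ud$, that is, $d''=Cp/q^2$.

If $C=0$, then (5.9) gives $d'=0$ and $\alpha\delta=0$. So $a,b$ are those of I.13 or I.17.

If $C\ne0$, then (5.9) shows that $(u-\mu)d$ is affine for some $\mu$. Hence $p\propto q^2/(u-\mu)^3$, and $qp'=up$ forces

$$q=(u-\mu)(u-2\mu),\qquad p=(u-2\mu)^2/(u-\mu).$$

For $\mu\ne0$ these are the coefficients of I.16, and (5.9) fixes $d=\mu^2/(u-\mu)+\mathrm{const}$. For $\mu=0$ we have $q=u^2$, $p=u$, $d=E/u+\mathrm{const}$ and $\bar\beta\equiv0$.

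**Let $W=0$.** Translate so that $q=u^2+\delta$, and normalize $p(\infty)=1$. By (5.6), $d=(\mu-nu)p/q+\mathrm{const}$. By (5.5), $2ud+np\equiv0$ and $2\bar\beta\equiv-nd$. Expansion at infinity turns the first relation into

$$p\,(nu^2-2\mu u-n\delta)=nq.$$

If $n=0$, then $\mu=0$, and $a,b$ are those of I.2 or I.3. If $n\ne0$, then $p$ is rational with $p'/p=n/q$. So $q$ has distinct roots and $p$ has a simple zero. Thus $p$ is the ratio of the two factors of $q$, as in I.9, and $\mu$ is determined.

**The remaining freedom.** By reflection, the same conclusions hold for $\bar d$ and $\beta$. So $\hat f$ differs from that of a listed equation by $Cx+\bar Cz+e(y)$. When $q=u^2$, $p=u$, there is an additional term $(Ex+\bar Ez)/y$.

The product of this difference with $\varrho=q'+\epsilon\ell$ must be $\sim0$ for both signs. Since $\varrho'\ne0$, applying $\Delta_1$ gives $C+\epsilon\bar C=0$, so $C=\bar C=0$. The remaining terms give $e=0$ and $\bar E=-E$. The only further equation is I.15.

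### 5.4 The case $\nu=\bar\nu=0$, $\deg q\le1$

Here $\hat f\sim0$ whenever $q'+\epsilon n$ or $q'+\epsilon\bar n$ is nonzero. Then (5.5) reads

$$(d+\epsilon p)'(y)+(\epsilon\bar d+\bar p)'(x)=0.\tag{5.10}$$

If this holds for both signs, then $p,\bar p$ are affine, $d'=-\bar p'$ and $\bar d'=-p'$. For $q=1$ this forces $a,b$ to be constant.

For $q=u$ take $p=u^n$ and $\bar p=\mu u^{\bar n}$. Either $n,\bar n\in\{0,1\}$ or $n=\bar n=-1$. For $(n,\bar n)=(1,0)$, equation (5.7) is the false identity $1+\mu/x=0$. The pair $(0,1)$ is its reflection. Three cases remain.

**Case $n=\bar n=0$.** From $\hat f\sim_\pm0$ and (5.6),

$$\hat f=s+\mu w-(1+\mu)y+\beta(x)-\beta(z),\qquad\beta=gu+C\log u.$$

We may take $\sigma=y-\mu w+\beta(z)$, so $\rho\sim-2\mu y+\beta(y)$. The reflected density is equivalent to $-2y-\beta(y)$. So $(1+\mu)y$ is a $(+)$-density. As $\Delta_2f=1+\mu$, we get $\mu=-1$.

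In the 3-periodic reduction, $I=\sum u_0(gu_1+C)$. The coefficient of $\log u_1$ in $D_tI$ is $C(gu_1+C)(u_0-u_2)$, so $C=0$. Then $D_tI=g(g-1)\sum u_0(u_1^2-u_2^2)$. This gives I.1 and I.11.

**Case $n=\bar n=-1$.** Equation (5.10) with $\epsilon=-1$ gives $d=1/u+Cu$ and $\bar d=\mu/u+Cu$. The dependence of (5.7) on $s$ gives $C=0$. From $\hat f\sim_-0$,

$$\hat f=(T+1)\phi,\qquad\phi=x/y+\mu w/z+\beta(y)+\bar\beta(z)+E.\tag{5.11}$$

By (5.6), $\beta=gu+h/u$. By reflection, $\bar\beta=\bar gu+\bar h/u$.

In the 3-periodic reduction put $u_0=\psi_1\psi_0$. Then $\dot\psi_0=\psi_0\phi$ and $I=\sum(g\psi_0^2-h\psi_0^{-2})$. The part of $D_tI$ of degree 4 is $2g\sum\psi_0^3(g\psi_1+\bar g\psi_2)$, so $g=0$. The part of degree $-4$ gives $h=0$ in the same way. By reflection $\bar\beta=0$, and we obtain I.8.

**Case $n=\bar n=1$.** From $\hat f\sim_+0$,

$$\hat f=xs+\mu zw+\alpha xy-(1+\mu+\alpha)yz+\beta(x)-\beta(y)+\bar\beta(z)-\bar\beta(y).$$

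Equation (5.7) is $(1+\mu)(1+\alpha)=0$. We may take $\sigma=xy+(1+\alpha)yz-\mu zw+\beta(y)-\bar\beta(z)$, so

$$\rho\sim(1+\alpha-2\mu)xy+\beta(y)-\bar\beta(y)-y(\beta+\bar\beta)'(y).$$

Equation (2.2) for $\rho$ is $(1+\mu)(1+\alpha-2\mu)=0$. Hence $\mu=-1$.

By Lemma 2(i) and its reflection, $1+\alpha+\epsilon\beta''$ and $1+\alpha-\epsilon\bar\beta''$ are gradients of $\epsilon$-densities for both signs. For any density with $\varrho=\lambda u+\lambda^*$, equation (5.5) shows:

- if $\lambda\ne0$, then $\beta''=-\bar\beta''=2\epsilon\alpha$;
- if $\lambda=0$, then $\lambda^*(\alpha-1)(1-\epsilon)=0$.

Suppose one of the four densities has $\lambda\ne0$, with sign $\epsilon$. Then $\beta=\epsilon\alpha u^2+gu$, $\bar\beta=-\epsilon\alpha u^2+\bar gu$, and $f\sim_\epsilon0$. The quadratic terms of the last relation give $g+\bar g=g+\epsilon\bar g=0$. For the sign $-\epsilon$ the gradients equal $1-\alpha$. If $\alpha=1$, we obtain II.3 and II.6. Otherwise the argument applies to $-\epsilon$ as well, so $\alpha=g=0$, which is II.9.

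Suppose all four have $\lambda=0$. Then $\alpha=-1$, and the sign $\epsilon=-1$ gives $\beta=gu$, $\bar\beta=\bar gu$. So $\rho\sim2(xy-\bar gy)$, and the cubic part of $D_t\rho/2$ is equivalent to

$$(g+\bar g)sxy+(\bar g-g)xy^2-2\bar gx^2y.$$

Hence $g=\bar g=0$, which is II.1.

### 5.5 Constant $a$ and $b$

Take $a=1$. We show that $f$ is affine. Here $\sigma$ is constant, $c_x$ and $c_z$ are densities for both signs, and $c_y$ is a $(+)$-density.

Recall that $c_{xz}=\gamma(y)$. Lemma 1 for $c_x$ shows that $\gamma'$ and $\nu=c_{xxy}$ are constant. The gradient of $c_x$ is then $(\nu+\epsilon\gamma')(x+\epsilon z)$ plus a function of $y$. Applying $\partial_x\partial_y$ to (2.3) gives $(\nu+\epsilon\gamma')(\nu+2\epsilon\gamma')=0$ for both signs, so $\nu=\gamma'=0$. With reflection,

$$c=\gamma xz+\beta(x)+\bar\beta(z)+xd(y)+z\bar d(y)+e(y).$$

The gradients of $c_x$ and $c_z$ are $d'+\epsilon(\beta''+\gamma)$ and $\bar d'+\epsilon(\bar\beta''+\gamma)$.

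If $\gamma\ne0$, then by (5.1) every gradient depending on $y$ alone vanishes. Applying this to $c_x$, $c_z$ and then $c_y$ gives $f\equiv-\gamma(x-z)^2/2$.

If $\gamma=0$, these gradients are affine. So $d=Du^2+\dots$ and $\beta=Eu^3+\dots$ are polynomials, and similarly for $\bar d,\bar\beta$. For each sign, either both gradients are constant, so that $(D,\bar D)=-3\epsilon(E,\bar E)$, or (5.5) gives $(D,\bar D)=-\epsilon(\bar E,E)$. Every combination forces all four constants to vanish. Also $e'''=0$, since otherwise the affine gradient of $c_y$, multiplied by $f$, would have a multiple of $y^4$ as its only quartic term. Thus

$$f\equiv H=\alpha x^2+\delta xy+\eta y^2+\bar\delta yz+\bar\alpha z^2.$$

The gradients are now $\delta+2\epsilon\alpha$, $\bar\delta+2\epsilon\bar\alpha$ and, for $\epsilon=1$, also $\delta+\bar\delta+2\eta$. For each sign either they vanish, or $H\sim0$, which means $\delta+\epsilon\bar\delta=\eta+\epsilon(\alpha+\bar\alpha)=0$. This leaves $H=\alpha(x^2-z^2)$ and $H=\alpha(T-\epsilon)(y+\epsilon z)^2$.

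In all cases, including $\gamma\ne0$, we therefore have $f\equiv\alpha L(v^2)$ with $v=L^*z$. Here $L,L^*$ are monic polynomials in $T$ with $LL^*=T^2-1$. Let $j=\deg L$. Then $F=2\alpha v_j+\mathrm{const}$, and (C2) gives $\tau\equiv2\alpha^2v_{j-1}^2$. The cubic part of (C3) requires $\alpha^3v^3\sim_-0$, so $\alpha=0$. (Adler [4] observed that (C3) is needed to exclude $v=x-z$.)

This proves Theorem 4 under assumption (a). ∎

## 6 Conclusion

The lists of [1, 2] contain every nonlinear integrable equation of the form (1.1), whether integrability is defined by symmetries or by conservation laws. In this class, three integrability conditions in each direction already guarantee a nine-point symmetry.

We have not examined symmetries with $\min(N,M)\le4$ and $\max(N,M)\le9$. They do not affect the Corollary, and we do not claim that the bounds 5 and 10 are sharp. Equations nonlinear in $u_{n\pm2}$ lie outside our argument.

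## Appendix A. Symmetries which are long in one direction

By reflection, it remains to treat a symmetry with $N\ge10$ and $M\le4$. Conditions (C1)–(C3) hold, but their reflections are not available.

Put $g^{(i)}=\partial_ig$ and $g^{(i,j)}=\partial_i\partial_jg$. For $i\ge3$, applying $\partial_i$ to the symmetry condition $D_tg=\sum_j(\partial_jf)g_j$ gives

$$D_tg^{(i)}+\sum_jg^{(j)}\partial_if_j=\sum_j(\partial_jf)\,T^jg^{(i-j)}.\tag{$E_i$}$$

**Step 1: for $i\ge6$, $g^{(i)}$ is independent of all $u_j$ with $j<0$.** Among the pairs $i\ge1$, $j\le-1$ with $g^{(i,j)}\ne0$, take one with $i-j$ maximal. If $i\ge3$, applying $\partial_{j-2}$ to $(E_i)$ gives

$$g^{(i,j)}b_j+g^{(i-2,j-2)}a_{i-2}=0.$$

So $(i-2,j-2)$ is another such pair. We eventually reach $i\le2$, while $j\ge-4$. Hence $i-j\le6$.

**Step 2: the form of $f$.** By Step 1, $(E_{N+2})$ shows that $a_z=0$ and that $g^{(N)}/a$ is independent of $x,y$. Then $(E_{N+1})$ gives $F_z=F_w=0$, and $\partial_w(E_N)$ gives $a_y/a=b_y/b$. Thus

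$$a=p(x)q(y),\qquad b=q(y)\bar p(z),\qquad c_{xz}=0.$$

We use $\hat f,\ell,\bar\ell$ as in Section 5. The equation $\partial_z(E_N)$ is $q(y)\hat f_{yz}=\ell(x)\bar p(y)$, so $\ell=n$ is constant.

Write $g^{(N)},g^{(N-1)},g^{(N-2)}$ as $q(y)$ times $G,H,K$. Applying $\partial_w$ to $(E_N)$, $(E_{N-1})$, $(E_{N-2})$ gives

$$G_y=0,\qquad q(y)H_y=\bar\ell(z)G_{-1},\qquad q(y)K_y=\bar\ell(z)H_{-1}+q'(w)G_{-2}.\tag{A.1}$$

Hence $\bar\ell=\bar n$ is constant and $q''=0$. The equations $(E_{N+2})$, $(E_{N+1})$, $(E_N)$ read

$$\begin{aligned}a_NG&=p(x)q(s)G_2,\\a_{N-1}H+F_NG&=p(x)q(s)H_2+q(x)\hat f_xG_1,\\D_tG+a_{N-2}K+F_{N-1}H+T^N(f_y)G&=p(x)q(s)K_2+q(x)\hat f_xH_1+q(y)\hat f_yG.\end{aligned}$$

Differentiate the last two with respect to $y$, and simplify by (A.1) and by shifts of the first two. This gives $q(y)\hat f_{xy}=\bar np(y)$ and

$$\big(q(y)\hat f_y\big)_y=nT(\hat f_z)+\bar nT^{-1}(\hat f_x)+q'\,(\bar p(x)+p(z)).\tag{A.2}$$

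So $\hat f$ has the form (5.4), with $\nu=\bar\nu=0$, $qd'=\bar np$ and $q\bar d'=n\bar p$. Equations (5.5)–(5.7) then hold, since their derivation from this form used no reflected condition. The derivatives of (A.2) in $x$ and $z$ give

$$n^2+q'\bar n=\bar n^2+q'n=0.$$

For $q=1$ this means $n=\bar n=0$. For $q=u$ it excludes $n=1$, and (5.10) leaves $n=\bar n=0$ or $n=\bar n=-1$.

**Step 3: the three cases.**

*Let $q=u$, $n=0$.* Section 5.4 used a reflected condition only to prove $\mu=-1$. This now follows from (A.2), which reads $-(1+\mu)=1+\mu$. So the equation is listed.

*Let $q=u$, $n=-1$.* We still have (5.11) with $\beta=gu+h/u$. By (A.2), $\beta+\bar\beta$ is a multiple of $1/u$, up to a constant. The 3-periodic argument therefore applies and gives $\beta=0$, $\bar\beta=\bar h/u$. The equation is then the image under $u_0=\psi_1\psi_0$ of

$$\dot\psi_0=\psi_2+\mu\psi_{-2}+E\psi_0+\bar h/\psi_{-1}.$$

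*Let $q=1$.* By (A.2), $f\equiv s+\mu w+\beta(x)+\bar\beta(z)$. By Lemma 2(i), $\beta''$ is a gradient for both signs, and it is constant by (5.1) and (5.5). If it is nonzero, then $f\sim_\pm0$, so $f\equiv\alpha(x^2-z^2)$. This was excluded in Section 5.5 by (C2) and (C3). So $\beta$ is affine.

**Step 4: the last nonlinear term.** The last two cases both lead to an equation

$$\dot\psi_0=\tilde f=\psi_2+\mu\psi_{-2}+C\psi_1+E\psi_0+\phi(\psi_{-1}),$$

and it remains to prove that $\phi$ is affine.

Let $f_*=\sum(\partial_jf)T^j$. By $(E_i)$, the operator $D_tg_*-[f_*,g_*]$ has degree at most 2 in $T$. Put $S=\psi_0T+\psi_1$ when $q=u$, and $S=1$ when $q=1$. Then $D_tS=f_*S-S\tilde f_*$. So for the Laurent series $\Gamma=S^{-1}g_*S$ in $T^{-1}$, the expression $D_t\Gamma-[\tilde f_*,\Gamma]$ also has degree at most 2.

Its coefficients at $T^{N+2},T^{N+1},T^N$ show that the first three coefficients of $\Gamma$ are constant. Normalize the first to 1 and call the fourth $h$. The coefficients at $T^{N-1}$ and $T^{N-3}$ give

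$$(T^2-1)h=(T^N-1)\phi'(\psi_{-1}),\qquad D_th\sim_+0.$$

Thus $2h\sim_+N\phi'+\mathrm{const}$, and $\phi'$ is a $(+)$-density. Its gradient $\phi''$ is affine by (5.1) and constant by (5.5). A nonzero constant would give $\tilde f\sim_+0$, which is impossible for quadratic $\phi$. So $\phi''=0$, and the equation is I.8 or is linear. This completes the proof of Theorem 4. ∎
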